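# A short proof of the limit theorem for solution sets of random linear programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Bunea and Niles-Weed found the distributional limit of the entire optimal set of a linear program with a random right-hand side. We give a self-contained proof of about one page. A shortest-vector argument shows that optimal points move little, and convexity then identifies the limit. The proof uses no duality, no bases, no imported stability theorem and no delta method.

## 1. The theorem

Fix $A\in\mathbb R^{k\times m}$, $b\in\mathbb R^k$ and $c\in\mathbb R^m$. Vector norms are Euclidean, and $\mathbb S$ is the unit sphere of $\mathbb R^m$. The space $\mathcal C(\mathbb S)$ of continuous functions carries the supremum norm, and $\Rightarrow$ denotes convergence in distribution. For $u\in\mathbb R^k$ put

$$
P(u)=\{x\ge 0: Ax=u\},\qquad X(u)=\operatorname*{argmin}_{x\in P(u)}\langle c,x\rangle,\qquad h_u(\alpha)=\sup_{x\in X(u)}\langle\alpha,x\rangle .
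$$

Thus $h_u$ is the support function of the optimal set. Let $D=\{u:P(u)\neq\emptyset\}$. The hypotheses are those of [LBN]:

* **(H1)** $X(b)$ is nonempty and bounded.
* **(H2)** $A$ has rank $k$, and $P(b)$ contains a strictly positive vector.
* **(H3)** The random vectors $b_n$ satisfy $G_n:=r_n(b_n-b)\Rightarrow G$, where $0<r_n\to\infty$.

For a vertex $v$ of $X(b)$ and $\xi\in\mathbb R^k$, the *auxiliary program* has feasible set and optimal set

$$
T_v(\xi)=\{q: Aq=\xi,\ \ q_i\ge 0\text{ whenever }v_i=0\},\qquad Q_v(\xi)=\operatorname*{argmin}_{q\in T_v(\xi)}\langle c,q\rangle .
$$

Its *optimal vertices* are the vertices of $T_v(\xi)$ that lie in $Q_v(\xi)$.

**Theorem 1** ([LBN, Theorem 5]). *Assume (H1)–(H3). For each $\xi\in\mathbb R^k$ there is a unique $g_\xi\in\mathcal C(\mathbb S)$ such that, wherever $h_b$ is differentiable,*

$$
g_\xi(\alpha)=\max\{\langle\alpha,q\rangle: q\text{ is an optimal vertex of }T_{\nabla h_b(\alpha)}(\xi)\}. \tag{1}
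$$

*Moreover,*

$$
r_n(h_{b_n}-h_b)\Rightarrow g_G\quad\text{in }\mathcal C(\mathbb S).
$$

The event $X(b_n)=\emptyset$ will be seen to have probability tending to zero. On it, the left side may be given any fixed value.

### Previous work

Klatt, Munk and Zemel [KMZ] proved limit laws for selected optimal solutions. They also showed that the Hausdorff distance from $X(b_n)$ to $X(b)$ is $O_P(r_n^{-1})$.

Theorem 1 is due to Liu, Bunea and Niles-Weed, and theirs is the only earlier proof I know. It has six parts:

1. A four-part perturbation lemma on feasible bases, solvability, basic solutions and optimal values.
2. Lipschitz continuity of $X$, deduced from a theorem of Walkup and Wets [WW].
3. Stability of optimal bases, proved by complementary slackness.
4. A second primal–dual pair, which locates the bases attaining $h_{b+t\xi}(\alpha)$.
5. A correspondence between bases of the perturbed and auxiliary programs.
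6. Directional Hadamard differentiability and a functional delta method.

### What is new

The contribution is the proof. Lemma 2, proved from scratch, replaces parts 1–4. The fact that a local optimum on a convex set is global replaces part 5. The continuous mapping theorem replaces part 6.

The saving comes from treating "minimize $\langle c,x\rangle$, then maximize $\langle\alpha,x\rangle$" as one lexicographic objective, and proving a proximity bound that does not depend on the objective. That one bound gives existence, continuity and the uniformity in $\alpha$.

The argument also gives a formula for $g_\xi(\alpha)$ in every direction $\alpha$, including those where $h_b$ is not differentiable. It allows (H2) to be weakened to $\mathbb P(b_n\in D)\to1$.

Proximity bounds like Lemma 2 are classical [H, CGST, MS]. The idea of exchanging a sign-compatible vector between two feasible points comes from Cook, Gerards, Schrijver and Tardos [CGST]. Minimum-norm versions, using circuit decompositions, appear in [DNV, §3]; see also the survey [ENV, §6]. None of these results is assumed here.

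Besides linear algebra and compactness, the proof of Theorem 1 uses only these textbook facts:

* A polyhedron has finitely many vertices. It has at least one if it is nonempty and contains no line [BT, Chapter 2]. A face of a face is a face.
* Convergence in distribution is preserved by continuous maps, and by modifications on events whose probability tends to zero [B, Chapter 1].

## 2. One lemma

Given $\alpha\in\mathbb S$, define the linear map

$$
\ell(x)=\big(\langle c,x\rangle,\,-\langle\alpha,x\rangle\big)\in\mathbb R^2,
$$

and order $\mathbb R^2$ lexicographically. This total order is preserved by translation and by positive scaling.

Call a point of a set *best* if it minimizes $\ell$ on that set. Every nonempty compact set has a best point: minimize the first coordinate of $\ell$, then the second. The best points of $P(u)$ are exactly the maximizers of $\langle\alpha,\cdot\rangle$ on $X(u)$. The same holds for $T_v(\xi)$ and $Q_v(\xi)$.

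**Lemma 2.** *There is $K>0$, depending only on $A$, with the following property. If $x$ is a best point of $P(u)$ and $w\in D$, then $P(w)$ has a best point within distance $K\|w-u\|$ of $x$.*

*Proof.* For $p\in\mathbb R^m$ let $C(p)=\{(t_1p_1,\dots,t_mp_m):t_1,\dots,t_m\ge0\}$. This closed cone depends only on the signs of the $p_i$, so there are finitely many such cones. If one of them meets $\ker A$ only at $0$, then by compactness $\|Ad\|$ is bounded away from zero on its unit vectors $d$. Hence there is $K=K(A)>0$ such that

$$
\|p\|\le K\|Ap\|\qquad\text{whenever }C(p)\cap\ker A=\{0\}. \tag{2}
$$

Take any $y\in P(w)$, and let $p$ be a shortest vector satisfying

$$
Ap=w-u,\qquad -x\le p\le y .
$$

One exists, since these conditions define a compact set containing $y-x$. Suppose $C(p)$ contained a nonzero $d\in\ker A$. For small $\varepsilon>0$, each coordinate of $p-\varepsilon d$ would lie between $0$ and the corresponding coordinate of $p$. Since $-x\le0\le y$, this would be a strictly shorter vector satisfying the same conditions. So (2) applies, and $\|p\|\le K\|w-u\|$.

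Now $y-p\in P(u)$ and $x+p\in P(w)$. Since $x$ is best, $\ell(x)\le\ell(y-p)$, that is,

$$
\ell(x+p)\le\ell(y).
$$

Thus every $y\in P(w)$ is matched or beaten by a point of the compact set $\{z\in P(w):\|z-x\|\le K\|w-u\|\}$. A best point of this set is therefore best in $P(w)$. ∎

## 3. Proof of Theorem 1

**Step 1: continuity.** By (H1), $P(b)$ has a best point for every $\alpha$. By Lemma 2, so does $P(u)$ for every $u\in D$. Hence $X(u)$ is nonempty, and it is bounded (take $\alpha=\pm e_i$), so $h_u\in\mathcal C(\mathbb S)$. Since $h_u(\alpha)=\langle\alpha,x\rangle$ at every best point $x$ of $P(u)$, the lemma also gives

$$
\|h_u-h_w\|_\infty\le K\|u-w\|\qquad(u,w\in D). \tag{3}
$$

**Step 2: an exact identity.** Choose $\tau>0$ no larger than any positive coordinate of any vertex of $X(b)$. By (H2), $A$ is an open map and $b$ is the image of a strictly positive vector, so $b$ is interior to $D$. Choose $0<\delta\le\tau/K$ such that $b+\xi\in D$ whenever $\|\xi\|<\delta$.

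Let $\|\xi\|<\delta$ and $\alpha\in\mathbb S$. Let $v$ be any vertex of $X(b)$ that maximizes $\langle\alpha,\cdot\rangle$ on $X(b)$. By Lemma 2, $P(b+\xi)$ has a best point $v+p$ with $\|p\|<\tau$.

The sets $P(b+\xi)-v$ and $T_v(\xi)$ coincide inside the open ball $\|q\|<\tau$. Indeed, they differ only by the constraints $q_i\ge-v_i$ with $v_i>0$, and these hold throughout that ball. So $p$ is locally best in $T_v(\xi)$.

It is then globally best: if $q\in T_v(\xi)$ were strictly better, so would be $p+\varepsilon(q-p)\in T_v(\xi)$ for every $\varepsilon\in(0,1)$. Therefore

$$
h_{b+\xi}(\alpha)-h_b(\alpha)=\langle\alpha,p\rangle=\max_{q\in Q_v(\xi)}\langle\alpha,q\rangle . \tag{4}
$$

**Step 3: the limit.** For arbitrary $\xi\in\mathbb R^k$, choose $t>0$ with $t\|\xi\|<\delta$ and define

$$
g_\xi=\frac{h_{b+t\xi}-h_b}{t}\in\mathcal C(\mathbb S).
$$

Since $Q_v(t\xi)=tQ_v(\xi)$, identity (4) gives

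$$
g_\xi(\alpha)=\max_{q\in Q_v(\xi)}\langle\alpha,q\rangle \tag{5}
$$

for every $\alpha$ and every $v$ as in Step 2. In particular, $g_\xi$ does not depend on $t$. Using a common $t$ for $\xi$ and $\eta$ in (3), we get

$$
\|g_\xi-g_\eta\|_\infty\le K\|\xi-\eta\|. \tag{6}
$$

Taking $\xi=G_n$ and $t=1/r_n$, we get

$$
r_n(h_{b_n}-h_b)=g_{G_n}\qquad\text{whenever }\|b_n-b\|<\delta . \tag{7}
$$

By (H3), this event has probability tending to one. By (6) and the continuous mapping theorem, $g_{G_n}\Rightarrow g_G$. This proves the convergence.

**Step 4: formula (5) implies formula (1).** The function $h_b-\langle\cdot,v\rangle$ is nonnegative on $\mathbb R^m$ and vanishes at $\alpha$. So $\nabla h_b(\alpha)=v$ whenever the gradient exists. It exists off finitely many hyperplanes through the origin, because $h_b$ is a maximum of finitely many linear functions. Hence at most one continuous function satisfies (1).

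It remains to see that the maximum in (5) is attained at a vertex. The maximizers form a nonempty face of $T_v(\xi)$, so it suffices that $T_v(\xi)$ contain no line. The direction $d\ne0$ of such a line would satisfy $Ad=0$, and $d_i=0$ whenever $v_i=0$. Then $v\pm\varepsilon d\in P(b)$ for small $\varepsilon$. This is impossible, because $v$ is a vertex of the face $X(b)$ and hence of $P(b)$. ∎

## 4. The other results of Liu, Bunea and Niles-Weed

The proof of Theorem 1 is complete. This section recovers the remaining limit and coverage statements of [LBN], under (H1)–(H3). Recall that the Hausdorff distance $\rho_H$ between nonempty compact convex sets equals the supremum distance between their support functions on $\mathbb S$.

**Corollary 3** ([LBN, Corollary 6, Theorem 3 and Corollary 4]). *We have $r_n\rho_H(X(b_n),X(b))\Rightarrow\|g_G\|_\infty$. If $X(b)=\{v\}$, then also*

$$
r_n(X(b_n)-v)\Rightarrow Q_v(G)
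$$

*in the Hausdorff metric, and $r_n\operatorname{dist}(v,X(b_n))\Rightarrow\operatorname{dist}(0,Q_v(G))$.*

*Proof.* For the first claim, take norms in Theorem 1.

If $X(b)=\{v\}$, then (5) says that $g_\xi$ is the support function of the nonempty polyhedron $Q_v(\xi)$, which is therefore compact. Now (6) says that $\xi\mapsto Q_v(\xi)$ is Lipschitz for $\rho_H$. Identity (7) says that $r_n(X(b_n)-v)=Q_v(G_n)$ with probability tending to one. Apply the continuous mapping theorem to $Q_v$, and then to $\operatorname{dist}(0,\cdot)$. ∎

The confidence set of [LBN] is defined in terms of a basis, that is, a set $I$ of $k$ indices whose columns form an invertible matrix $A_I$. Let $x(I;u)$ equal $A_I^{-1}u$ on $I$ and zero elsewhere. The proof below follows that of [LBN], with an exchange argument in place of duality.

**Proposition 4** ([LBN, Theorem 7 and Corollary 8]). *Let $I_n$ be a random basis such that $\hat x_n=x(I_n;b_n)$ lies in $X(b_n)$ whenever that set is nonempty. Let $\bar x_n$ be the point of $X(b)$ nearest to $x(I_n;b)$. For every open $U\subseteq\mathbb R^k$,*

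$$
\liminf_{n\to\infty}\mathbb P\big(r_n(\hat x_n-\bar x_n)\in x(I_n;U)\big)\ge\mathbb P(G\in U).
$$

*In particular, $\hat x_n-r_n^{-1}x(I_n;U)$ meets $X(b)$ with asymptotic probability at least $\mathbb P(G\in U)$.*

*Proof.* Put $x=x(I_n;b)$. There are finitely many bases, and $b_n\to b$ in probability. So with probability tending to one, $\hat x_n$ is optimal and every nonzero coordinate of $x$ has the same strict sign in $\hat x_n$.

On this event $x\ge0$, and $\hat x_n\ge\varepsilon x$ for some $\varepsilon>0$. For any $y\in P(b)$ we then have $\hat x_n+\varepsilon(y-x)\in P(b_n)$, so optimality of $\hat x_n$ gives $\langle c,y-x\rangle\ge0$. Thus $x\in X(b)$, so $\bar x_n=x$ and

$$
r_n(\hat x_n-\bar x_n)=x(I_n;G_n).
$$

Finally, $\liminf\mathbb P(G_n\in U)\ge\mathbb P(G\in U)$ by the portmanteau theorem. ∎

## 5. Removing the rank and positivity assumptions

Hypothesis (H2) entered Section 3 only to ensure that $b+\xi\in D$. It can be replaced by the asymptotic feasibility condition used in [KMZ].

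**Proposition 5.** *Assume (H1), (H3) and $\mathbb P(b_n\in D)\to1$. Let $\Gamma=\{Ax-sb:x\ge0,\ s\ge0\}$. Then $G\in\Gamma$ almost surely, and Theorem 1 and Corollary 3 hold with $g_\xi$ defined for $\xi\in\Gamma$.*

*Proof.* The cone $\Gamma$ is finitely generated, hence closed, and it contains $D-b$. Replace $b_n$ by $b$ whenever $b_n\notin D$; this changes no limit. Then $G_n\in\Gamma$, so $G\in\Gamma$ almost surely by the portmanteau theorem.

For $\xi=Ax-sb\in\Gamma$ and all small $t>0$, we have $b+t\xi=(1-ts)b+tAx\in D$. Step 2 applies, with $\delta=\tau/K$, to every perturbation of norm less than $\delta$ that stays in $D$. In Step 3, require also that $b+t\xi\in D$. This defines $g_\xi$ on $\Gamma$ and gives (5)–(7) there. The rest of the argument is unchanged. ∎

## References

[B] P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.

[BT] D. Bertsimas and J. N. Tsitsiklis, *Introduction to Linear Optimization*, Athena Scientific, 1997.

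[CGST] W. Cook, A. M. H. Gerards, A. Schrijver and É. Tardos, Sensitivity theorems in integer linear programming, *Math. Programming* 34 (1986), 251–264.

[DNV] D. Dadush, B. Natura and L. A. Végh, Revisiting Tardos's framework for linear programming: faster exact solutions using approximate solvers, arXiv:2009.04942.

[ENV] F. Ekbatani, B. Natura and L. A. Végh, Circuit imbalance measures and linear programming, arXiv:2108.03616.

[H] A. J. Hoffman, On approximate solutions of systems of linear inequalities, *J. Res. Nat. Bur. Standards* 49 (1952), 263–265.

[KMZ] M. Klatt, A. Munk and Y. Zemel, Limit laws for empirical optimal solutions in random linear programs, *Ann. Oper. Res.* 315 (2022), 251–278; arXiv:2007.13473.

[LBN] S. Liu, F. Bunea and J. Niles-Weed, Asymptotic confidence sets for random linear programs, *COLT 2023*, PMLR 195, 3919–3940. Statement numbers refer to arXiv:2302.12364.

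[MS] O. L. Mangasarian and T.-H. Shiau, Lipschitz continuity of solutions of linear inequalities, programs and complementarity problems, *SIAM J. Control Optim.* 25 (1987), 583–595.

[WW] D. W. Walkup and R. J.-B. Wets, A Lipschitzian characterization of convex polyhedra, *Proc. Amer. Math. Soc.* 23 (1969), 167–173.
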